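\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\distr}{\mathcal{D}}
\newcommand{\V}{\mathbf{c}}
\newcommand{\cyl}{\mathcal{C}}
\newcommand{\sph}{\mathbb{S}^{k-1}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\spn}{span}

\title{A short proof of the formula for the microscopic Laplacian\\ in sub-Riemannian geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boscain, Neel and Rizzi defined the \emph{microscopic Laplacian} of a sub-Riemannian manifold by averaging over all normal geodesics leaving a point. Their main theorem computes this operator and shows that it depends only on a complement to the distribution, and not on the law of the vertical part of the initial covector. We give a half-page proof of the full theorem. It rests on two facts:
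\begin{itemize}
\item once the vertical part of the covector is frozen, the average is an ordinary spherical mean in $\R^k$;
\item a geodesic has unit speed, however large that vertical part is.
\end{itemize}
No explicit remainder and no estimate on the momentum along the geodesic are needed. In a separate section we replace the second moment assumption by the tail condition $o(R^{-1/2})$, and we show that this condition is optimal.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Riemannian setting}

Let $\sigma$ be the uniform probability measure on the unit sphere $\sph\subset\R^k$. Since $\int\xi_i\,d\sigma=0$ and $\int\xi_i\xi_j\,d\sigma=\delta_{ij}/k$, Taylor's formula gives the classical mean value expansion
\begin{equation}\label{eq:mean}
\frac{2k}{t^2}\int_{\sph}\big(f(t\xi)-f(0)\big)\,d\sigma(\xi)=\Delta f(0)+O(t),
\end{equation}
where the implied constant depends only on $k$ and on the $C^3$ norm of $f$ on the ball of radius $t$. On a Riemannian manifold, one applies \eqref{eq:mean} to $f=\phi\circ\exp_q$ and finds that the Laplace--Beltrami operator describes one small step of the geodesic random walk.

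The purpose of this note is to show that the same argument works in sub-Riemannian geometry, although the unit covectors at a point no longer form a compact set.

\subsection{The sub-Riemannian setting}

Let $M$ be a smooth $n$-manifold, $\distr\subset TM$ a bracket-generating distribution of constant rank $k\le n$, and $\mathbf g$ a smooth scalar product on $\distr$. We assume neither equiregularity nor completeness. If $X_1,\dots,X_k$ is a local orthonormal frame of $\distr$, the Hamiltonian is $H(\lambda)=\frac12\sum_{i=1}^k\langle\lambda,X_i\rangle^2$. The normal geodesic $t\mapsto\exp_q(t,\lambda)$ is the projection to $M$ of the Hamiltonian trajectory starting at $\lambda\in T_q^*M$. It has unit speed when $\lambda$ belongs to the cylinder $\cyl_q=\{2H=1\}\cap T^*_qM$.

Fix a smooth \emph{complement} $\V$, that is, a sub-bundle with $TM=\distr\oplus\V$. Then $T_q^*M=\mathbf h_q\oplus\mathbf v_q$, where $\mathbf h_q$ is the annihilator of $\V_q$ and $\mathbf v_q$ that of $\distr_q$. Accordingly $\cyl_q=\sph_q\times\mathbf v_q$, where $\sph_q$ is the unit sphere of the Euclidean space $(\mathbf h_q,2H)$. We write $\sigma_q$ for its uniform probability measure.

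\begin{definition}[\cite{BNR}]\label{d:adapted}
A family $\mu_q=\sigma_q\times\nu_q$ of probability measures on the cylinders $\cyl_q$ is \emph{adapted} if linear functions on $\mathbf v_q$ belong to $L^2(\nu_q)$, and if $q\mapsto\int f^2\,d\mu_q$ is continuous for every continuous, fiberwise linear $f:T^*M\to\R$.
\end{definition}

For $\phi\in C^\infty(M)$ and small $t>0$, set
\[
L_t\phi(q):=\frac{2k}{t^2}\int_{\cyl_q}\big(\phi(\exp_q(t,\lambda))-\phi(q)\big)\,d\mu_q(\lambda).
\]
The limit of $L_t$ as $t\to0^+$ is the \emph{microscopic Laplacian}. The following is the main result of \cite{BNR}, stated there in Section 1.2 and proved in Section 5.

\begin{theorem}[Boscain--Neel--Rizzi]\label{t:main}
Let $\mu$ be adapted. For every $\phi\in C^\infty(M)$, the functions $L_t\phi$ converge uniformly on compact sets as $t\to0^+$. The limit $L^\V\phi$ depends on $\V$ but not on $\mu$. If $X_1,\dots,X_k$ is a local orthonormal frame of $\distr$ and $X_{k+1},\dots,X_n$ is a local frame of $\V$, then
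\begin{equation}\label{eq:formula}
L^\V=\sum_{i=1}^kX_i^2+\sum_{i,j=1}^kc_{ji}^jX_i,\qquad\text{where}\quad[X_\alpha,X_\beta]=\sum_{\gamma=1}^nc_{\alpha\beta}^\gamma X_\gamma .
\end{equation}
\end{theorem}

We prove it in Section~\ref{s:micro}, using only \eqref{eq:mean} and the basic facts on Hamilton's equations checked in Section~\ref{s:prel}. The criterion for $L^\V$ to be the divergence of the horizontal gradient follows at once, and is recorded in Section~\ref{s:equiv}.

\subsection{The decay of the vertical measure}

A remark in \cite[Section 5.1]{BNR} suggests that the exponential map makes second moments necessary. In fact much less is needed. Fix any continuous norm on the bundle $\mathbf v$.

\begin{theorem}\label{t:sharp}
Let $\mu_q=\sigma_q\times\nu_q$, where the $\nu_q$ are arbitrary Borel probability measures, and let $K\subset M$ be compact. If
\begin{equation}\label{eq:tail}
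\lim_{R\to\infty}\ \sqrt R\ \sup_{q\in K}\nu_q\{|\eta|>R\}=0,
\end{equation}
then $L_t\phi\to L^\V\phi$ uniformly on $K$ for every $\phi\in C^\infty(M)$. The condition is optimal: for the Martinet structure of Section~\ref{s:martinet}, with $K=\{0\}$ and $\nu_0$ carried by a half-line, it is also necessary.
\end{theorem}

This is proved in Section~\ref{s:sharp} and is not used for Theorem~\ref{t:main}.

\subsection{Comparison with recent literature}

Riemannian geodesic random walks go back to J{\o}rgensen \cite{Jor} and Pinsky \cite{Pin}. In \cite{GL1,GL2}, Gordina and Laetsch define a sub-Laplacian by averaging second derivatives along the geodesics with initial covector in $\sph_q$. This corresponds to $\nu_q=\delta_0$, where there is no loss of compactness.

In \cite{BNR}, Boscain, Neel and Rizzi allow the whole cylinder. They expand $\phi$ in time along each geodesic, with a remainder that must be controlled for unbounded covectors. To this end they write out the third derivative as a seven-term expression in the momenta, the structural functions and their derivatives, and they bound the vertical momenta by Gronwall's lemma. The terms of the expansion are then integrated separately. We know of no other proof that covers all adapted measures. The retraction-based walks of Herrmann, Neumann, Schwarz, Sturm and Wardetzky \cite{HNSSW} are treated by reduction to this theorem. The volume sampling of \cite{ABNR} and the averages over metric balls of \cite{BJT} are different constructions.

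Our proof differs in that it expands in the horizontal part of the \emph{covector}, about a vertical covector, and only on a fixed compact subset of $T^*M$. There the remainder is bounded by smoothness alone. Outside that set no expansion is made. This removes the third derivative computation, the Gronwall estimate, and the mixed horizontal--vertical terms. Splitting an expectation into a bulk and a tail is the usual truncation device of probability theory. The closing computation of a second derivative along a geodesic is a special case of those in \cite{GL1,BNR}. We do not revisit the passage from convergence of $L_t$ to convergence of the walks on path space, which is a separate theorem of \cite{BNR}.

\section{Preliminaries}\label{s:prel}

For background we refer to \cite{ABB}. All our statements are local. We therefore fix a coordinate domain $U$ carrying a frame $X_1,\dots,X_n$ as in Theorem~\ref{t:main}, a compact set $K\subset U$, and $\phi\in C^\infty(M)$. The letter $C$ and the symbol $O(\cdot)$ refer to constants that depend only on these data. Latin indices run from $1$ to $k$, and Greek ones from $1$ to $n$.

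\subsection{Computations with frames}

The functions $h_\alpha(\lambda)=\langle\lambda,X_\alpha\rangle$ are coordinates on $T_q^*M$. We write $\lambda=(\xi,\eta)$, with $\xi=(h_1,\dots,h_k)$ and $\eta=(h_{k+1},\dots,h_n)$. Then $\mathbf h_q=\{\eta=0\}$, $\mathbf v_q=\{\xi=0\}$, $2H=|\xi|^2$ and $\sigma_q=\sigma$. Applying Definition~\ref{d:adapted} to the $h_\alpha$ with $\alpha>k$, multiplied by a cutoff equal to $1$ on $K$, we see that an adapted measure satisfies
\begin{equation}\label{eq:moment}
\sup_{q\in K}\int|\eta|^2\,d\nu_q(\eta)<\infty .
\end{equation}
In canonical coordinates $(x,p)$ we have $h_\alpha=p\cdot X_\alpha(x)$, and Hamilton's equations are
\begin{equation}\label{eq:ham}
\dot x=\sum_ih_iX_i(x),\qquad\dot p=-\sum_ih_i\;p\cdot DX_i(x).
\end{equation}
By the product rule,
\begin{equation}\label{eq:hdot}
\dot h_\alpha=\sum_ih_i\;p\cdot[X_i,X_\alpha]=\sum_{i,\beta}h_i\,c_{i\alpha}^\beta\,h_\beta .
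\end{equation}

\subsection{The exponential map}

We first check that $L_t\phi$ is defined on $K$ for small $t$. Let $K'\subset U$ be a compact neighborhood of $K$. There is $t_0\in(0,1]$ such that unit speed horizontal curves starting in $K$ stay in $K'$ up to time $t_0$. Along a trajectory with $2H=1$ we have $|h_i|\le1$, so $p$ solves a linear equation with bounded coefficients and cannot blow up. Hence $\exp_q(t,\lambda)$ exists and lies in $K'$ for all $q\in K$, $\lambda\in\cyl_q$ and $0\le t\le t_0$.

By \eqref{eq:ham}, covectors with $\xi=0$ are stationary, and $\exp_q(t,\lambda)=\exp_q(1,t\lambda)$. Thus
\[
F_q(\xi,\eta):=\phi\big(\exp_q(1,(\xi,\eta))\big)
\]
is defined for $q\in K$, $|\xi|\le t_0$ and all $\eta$. It is smooth in $(q,\xi,\eta)$ near this set, because the time-one map of a smooth vector field is smooth on its open domain. The geodesic in this definition has length $|\xi|$ and stays in $K'$, so
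\begin{equation}\label{eq:speed}
F_q(0,\eta)=\phi(q),\qquad|F_q(\xi,\eta)-\phi(q)|\le C|\xi|,\qquad\text{for all }\eta .
\end{equation}

\section{The microscopic Laplacian}\label{s:micro}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $q\in K$ and $0<t\le t_0$. Since $\phi(q)=F_q(0,t\eta)$, we have
\[
L_t\phi(q)=\int A_t(q,\eta)\,d\nu_q(\eta),\qquad
A_t(q,\eta):=\frac{2k}{t^2}\int_{\sph}\big(F_q(t\xi,t\eta)-F_q(0,t\eta)\big)\,d\sigma(\xi).
\]
We compare $A_t(q,\eta)$ with $\ell(q):=\Delta_\xi F_q(0,0)$, where $\Delta_\xi$ is the Euclidean Laplacian in $\xi\in\R^k$.

1. Suppose $t|\eta|\le1$. The derivatives of $F$ of order at most three are bounded on the compact set $K\times\{|\xi|\le t_0\}\times\{|\eta|\le1\}$. So \eqref{eq:mean}, applied to $f=F_q(\cdot,t\eta)$, gives
\begin{equation}\label{eq:near}
A_t(q,\eta)=\Delta_\xi F_q(0,t\eta)+O(t)=\ell(q)+O(t+t|\eta|).
\end{equation}

2. For every $\eta$, the bound \eqref{eq:speed} and the boundedness of $\ell$ on $K$ give
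\begin{equation}\label{eq:far}
|A_t(q,\eta)-\ell(q)|\le C/t,
\end{equation}
and this is at most $Ct|\eta|^2$ when $t|\eta|>1$.

In both cases $|A_t(q,\eta)-\ell(q)|\le Ct(1+|\eta|^2)$. Integrating in $\eta$ and using \eqref{eq:moment}, we conclude that $L_t\phi\to\ell$ uniformly on $K$.

3. It remains to compute $\ell(q)=\sum_j(\phi\circ\gamma_j)''(0)$, where $\gamma_j$ is the geodesic from $q$ with $h_\alpha(0)=\delta_{\alpha j}$. By \eqref{eq:ham}, $(\phi\circ\gamma_j)'=\sum_ih_iX_i\phi$, and by \eqref{eq:hdot}, $\dot h_i(0)=c_{ji}^j(q)$. Therefore
\[
(\phi\circ\gamma_j)''(0)=X_j^2\phi(q)+\sum_ic_{ji}^j(q)X_i\phi(q).
\]
Summing over $j$ gives \eqref{eq:formula}. The operators $L_t$ do not involve the frame and \eqref{eq:formula} does not involve $\mu$, so the limit depends on neither.
\end{proof}

\begin{rmk}
The proof gives an intrinsic description of the operator: $L^\V\phi(q)$ is the Euclidean Laplacian, at the origin of $(\mathbf h_q,2H)$, of $\phi\circ\exp_q(1,\cdot)$. It also shows why $\nu_q$ disappears. Its only effect is to move the center of the spherical mean from $0$ to $t\eta$, which tends to $0$.
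\end{rmk}

\section{The equivalence problem}\label{s:equiv}

A volume form $\omega$ defines the \emph{macroscopic Laplacian} $\Delta_\omega=\dive_\omega\circ\grad$, where $\grad\phi=\sum_i(X_i\phi)X_i$. For completeness we recall how \cite{BNR} compares it with $L^\V$; see also \cite[Theorem 5.13]{GL2}.

\begin{cor}
Let $\theta=\log|\omega(X_1,\dots,X_n)|$. Then $L^\V=\Delta_\omega$ if and only if $X_i\theta+\sum_{\alpha>k}c_{\alpha i}^\alpha=0$ for $i=1,\dots,k$.
\end{cor}

\begin{proof}
Evaluating the Lie derivative $\mathcal L_{X_i}\omega$ on the frame gives $\dive_\omega X_i=X_i\theta+\sum_\alpha c_{\alpha i}^\alpha$. Since $\Delta_\omega=\sum_i\big(X_i^2+(\dive_\omega X_i)X_i\big)$, formula \eqref{eq:formula} yields
\[
\Delta_\omega-L^\V=\sum_i\Big(X_i\theta+\sum_{\alpha>k}c_{\alpha i}^\alpha\Big)X_i.\qedhere
\]
\end{proof}

\section{The optimal decay condition}\label{s:sharp}

In this section we prove Theorem~\ref{t:sharp}. Continuous norms on $\mathbf v$ are equivalent over compact sets, so we may keep the local setting and the notation of Sections~\ref{s:prel} and~\ref{s:micro}.

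\subsection{Sufficiency}

We claim that, for $q\in K$, $0<t\le t_0$ and all $\eta$,
\begin{equation}\label{eq:best}
|A_t(q,\eta)-\ell(q)|\le Ct+Ct\min\{|\eta|,t^{-2}\}.
\end{equation}
In view of \eqref{eq:near} and \eqref{eq:far}, it is enough to show that $|A_t(q,\eta)|\le Ct|\eta|$ when $t|\eta|>1$. Note that $|\eta|>1$ in this case.

Let $\gamma$ be the geodesic with initial covector $(\xi,\eta)\in\cyl_q$, let $0\le s\le t$, and put $u=(h_1,\dots,h_k)$, so that $|u(s)|=1$. Gronwall's lemma applied to \eqref{eq:hdot} gives $h_\alpha(s)=O(|\eta|)$, and then $h_\alpha(s)=h_\alpha(0)+O(s|\eta|)$. Moreover $c_{ij}^\beta(\gamma(s))=c_{ij}^\beta(q)+O(s)$. Inserting these in \eqref{eq:hdot}, we get
\[
\dot u=Bu+O(1+s|\eta|),\qquad B_{ji}:=\sum_{\beta>k}c_{ij}^\beta(q)\,h_\beta(0).
\]
The matrix $B$ is skew-symmetric and does not depend on $\xi$. As $e^{sB}$ is orthogonal, variation of constants gives $u(s)=e^{sB}\xi+O(s+s^2|\eta|)$. Hence
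\begin{align*}
\phi(\gamma(t))-\phi(q)&=\int_0^t\sum_iu_i(s)\,X_i\phi(\gamma(s))\,ds\\
&=\sum_iX_i\phi(q)\int_0^t(e^{sB}\xi)_i\,ds+O(t^2+t^3|\eta|).
\end{align*}
The main term is linear in $\xi$, so its $\sigma$-average vanishes. Thus $A_t(q,\eta)=O(1+t|\eta|)=O(t|\eta|)$, and \eqref{eq:best} is proved.

Given $\varepsilon>0$, use \eqref{eq:tail} to choose $R_0$ such that $\nu_q\{|\eta|>R\}\le\varepsilon R^{-1/2}$ for all $R\ge R_0$ and $q\in K$. Integrating \eqref{eq:best}, we obtain
\[
|L_t\phi(q)-\ell(q)|\le Ct+Ct\int_0^{t^{-2}}\nu_q\{|\eta|>R\}\,dR\le C(t+tR_0+2\varepsilon).
\]
Letting $t\to0$ and then $\varepsilon\to0$ proves the first part of Theorem~\ref{t:sharp}.\qed

\subsection{Necessity in the Martinet case}\label{s:martinet}

On $\R^3$, take the orthonormal frame and the complement
\[
X_1=\partial_x,\qquad X_2=\partial_y+\frac{x^2}{2}\partial_z,\qquad\V=\spn\{\partial_z\}.
\]
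Since $[X_1,X_2]=x\,\partial_z$, we have $L^\V=X_1^2+X_2^2$. In particular $L^\V y=0$.

Let $\nu_0$ be carried by the half-line $\{a\,dz: a>0\}\subset\mathbf v_0$, and suppose that $L_ty(0)\to0$. We deduce \eqref{eq:tail}. The momenta $p_y$ and $p_z$ are conserved, so the geodesic from the origin with initial covector $(\xi,a)$ satisfies
\[
\dot y=\xi_2+\frac a2x^2,\qquad\ddot x=-ax\Big(\xi_2+\frac a2x^2\Big),\qquad x(0)=0,\quad\dot x(0)=\xi_1 .
\]
Denote the solution of the equation for $x$ by $x(s;\xi,a)$. It is global, since $|\dot x|\le1$, and by uniqueness $x(ts;\xi,a)=t\,x(s;\xi,t^2a)$. As $\xi_2$ has mean zero, it follows that
\[
L_ty(0)=\frac4t\int m(t^2a)\,d\nu_0(a),\qquad m(b):=\frac b2\int_{\mathbb S^1}\int_0^1x(s;\xi,b)^2\,ds\,d\sigma(\xi).
\]
The function $m$ is continuous and strictly positive on $(0,\infty)$, because $x(\cdot\,;\xi,b)$ does not vanish identically on $[0,1]$ when $\xi_1\neq0$. With $R=t^{-2}$ we get
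\[
L_ty(0)\ge4\Big(\min_{[1,2]}m\Big)\sqrt R\;\nu_0([R,2R]).
\]
Hence $\nu_0([R,2R])=o(R^{-1/2})$. Summing over the intervals $[2^jR,2^{j+1}R]$, $j\ge0$, gives $\nu_0([R,\infty))=o(R^{-1/2})$. This is \eqref{eq:tail}, and the proof of Theorem~\ref{t:sharp} is complete.\qed

\end{document}
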